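\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Var}{\operatorname{\bf Var}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Noise-stable monotone functions\\ that shallow monotone circuits cannot approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
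We construct explicit monotone Boolean functions that are as noise stable as majority, up to a constant factor, but are hard on average for shallow monotone circuits. For every $\gamma>0$ we give a monotone $F_N:\{0,1\}^N\to\{0,1\}$ whose noise sensitivity at rate $\delta$ is $O_\gamma(\sqrt\delta)$. To agree with $F_N$ on more than a $1/2+\gamma$ fraction of the cube, a monotone formula needs size $2^{\Omega(\sqrt N)}$, and a constant-depth monotone threshold circuit needs size $2^{\Omega(\sqrt N/\log N)}$. Benjamini, Kalai and Schramm (1999) asked whether bounded-depth monotone threshold circuits can approximate every uniformly stable monotone function. Our result gives a negative answer for all circuits below this size.

The proof has two main ingredients.
\begin{itemize}
\item An operator that acts like a monotone coupling between $(1+\eta)k$ random vertices and $k$ random edges of an expander, although no such coupling exists. It shows that monotone formulas of size $2^{o(k)}$ have exponentially small advantage in accepting the vertices and rejecting the edges.
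\item An increasing cubic polynomial whose threshold does have such an advantage, even when both samples are hidden in a random input.
\end{itemize}
With negative weights, $F_N$ has constant-depth threshold circuits of linear size. Our exponent $\sqrt N$ is optimal for $F_N$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

A recurring aim in the analysis of Boolean functions is to explain an analytic property of a function by showing that the function is close to one with a simple description. Noise stability is among the most studied of these properties. The \emph{noise sensitivity} of a Boolean function $f$ is $\NS_\delta(f)=\Pr[f(x)\ne f(y)]$, where $x$ is uniform and $y$ is obtained by flipping each bit of $x$ independently with probability $\delta$. A family of functions is \emph{uniformly stable} if $\NS_\delta(f)\to0$ as $\delta\to0$, uniformly over the family.

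Benjamini, Kalai and Schramm \cite{BKS99} showed that weighted majorities are uniformly stable. They also showed that a sequence of monotone functions is noise sensitive exactly when it is asymptotically uncorrelated with all weighted majorities. In their discussion of complexity theory \cite[Section 6]{BKS99} they conjectured that small monotone threshold circuits of bounded depth retain some of this stability, and they raised the converse question: can such circuits approximate every uniformly stable monotone function arbitrarily well?

In this paper we study that converse. The question was posed informally, and some limit on size has to be understood, since every monotone function has a monotone DNF of exponential size. If negative weights are allowed, then polynomial size is enough. Indeed, a uniformly stable function has all but $\eps$ of its Fourier weight on degrees $O_\eps(1)$ \cite[Theorem 1.9]{BKS99}, so it is close to a threshold of polynomially many conjunctions of literals. The issue is whether a monotone function admits a small \emph{monotone} approximator.

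\medskip\noindent{\bf Our main result.}
We show that it need not, even if the approximator may have subexponential size and arbitrary nonnegative weights, and is only asked to do slightly better than a random guess.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there are constants $c,C>0$ and, for all large $N$, a monotone function $F_N:\{0,1\}^N\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item $\NS_\delta(F_N)\le C\sqrt\delta$ for all $\delta\in[0,1/2]$.
\item For uniform $x$ we have $\Pr[g(x)=F_N(x)]\le 1/2+\gamma$ whenever $g$ is computed by
\begin{enumerate}
\item a monotone formula of size at most $2^{c\sqrt N}$, or
\item a monotone threshold circuit with $M$ gates and depth $D$, where $D\log(M+N)\le c\sqrt N/\log N$.
\end{enumerate}
\item $F_N$ is computed by an explicit threshold circuit of constant depth with $O(N)$ wires and weights $\pm1$.
\end{enumerate}
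\end{theorem}

Part 2(b) remains true if each gate applies an arbitrary nondecreasing activation function, such as a sigmoid or a ReLU, provided that the output is Boolean. It therefore covers the monotone neural networks of \cite{MR22}. The constant $\gamma$ cannot be replaced by $o(1)$, and the exponent in 2(a) cannot be raised beyond $O(\sqrt N\log N)$ for our functions (Section~\ref{sec:limits}). We do not prove a lower bound for monotone circuits of unrestricted depth.

\medskip\noindent{\bf Related work.}
Worst-case monotone lower bounds have a long history, beginning with Razborov \cite{Raz85}. Raz and Wigderson \cite{RW92} proved that matching requires large monotone depth, and Pitassi and Robere \cite{PR17} proved strongly exponential bounds for monotone formulas. Negations are known to give superpolynomial savings for functions in low complexity classes \cite{Tar88,CO23,CFM26}. These arguments use inputs that are far from uniform, as do the average-case bounds of \cite{FPRC13}. Chen, Oliveira and Servedio \cite{COS17} proved that one particular weighted threshold function is hard for bounded-depth monotone circuits of unweighted threshold gates. Their function is noise stable, but their bound concerns exact computation, and the function is a single gate in our model.

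The closest earlier work is that of Rossman \cite{Ros15}, who gave the first correlation bounds under the uniform distribution against monotone $\mathsf{NC}^1$. He obtained agreement $1/2+N^{-1/2+\eps}$ for a function built from the $k$-cycle problem by hardness amplification. As noted above, vanishing correlation is not possible for a stable function. We know of no previous superpolynomial lower bound for approximating a uniformly stable function by monotone formulas or monotone threshold circuits. A counting argument cannot give one, because for each fixed error these functions have polynomial-size approximators once negations are allowed.

\medskip\noindent{\bf Our approach.}
Most of the work goes into a weaker statement about a biased product distribution. Let $H=(V,E)$ be a constant-degree expander on $n$ vertices, and let $\Gamma(v)$ be the set of neighbors of $v$. For $x\in\{0,1\}^V$ define
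\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{v\in V}x_v-\sum_{uv\in E}x_ux_v+\sum_{v\in V}\ \sum_{\{u,w\}\subseteq\Gamma(v)}x_ux_vx_w .
\end{equation}
Thus $\Phi$ counts vertices, minus edges, plus paths of length two, in the subgraph induced by $x$. Despite its negative coefficients, $\Phi$ is nondecreasing in every variable. Let $\mu_p$ be the product distribution in which each bit is $1$ with probability $p$.

\begin{theorem}\label{thm:biased}
There are constants $t\in\mathbb N$ and $\eps_0,c_0>0$ for which the following holds when $n$ is large. Let $p=2^{-t}$ and $f(x)=\one[\Phi(x)\ge\E_{\mu_p}\Phi]$. If $g$ is a monotone formula of size at most $2^{c_0\sqrt n}$, whose leaves may be Boolean functions computed by monotone real circuits of depth at most $c_0\sqrt n/\log n$, then $\Pr_{x\sim\mu_p}[g(x)\ne f(x)]>\eps_0$.
\end{theorem}

Monotone real circuits are defined in Section~\ref{sec:model}. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:biased} by simulating biased bits with AND gates and then applying hardness amplification. We now describe the two ideas behind Theorem~\ref{thm:biased}.

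\medskip\noindent{\bf First ingredient: extending a coupling.}
Let $R$ be the set of endpoints of $k$ random edges of $H$, and let $K$ be a set of random vertices. If $K$ has at most $k$ vertices, then we can couple the two so that $K\subseteq R$, by picking a random endpoint of each edge. No monotone function is then more likely to accept $K$ than $R$.

In terms of the Hoeffding decomposition this coupling has a simple formula, and the formula still makes sense when $K$ has $k+m$ vertices. It then defines an operator with entries of both signs. We show that for $m\le\eta k$ this operator is still a contraction, and that for each vertex $i$ its restriction to the pairs with $i\in K\setminus R$ has exponentially small norm. Both facts come from the spectral gap of $H$, which damps the high-order terms.

We pass from variables to formulas by the spectral argument of Laplante, Lee and Szegedy \cite{LLS06} and H{\o}yer, Lee and \v{S}palek \cite{HLS07}, applied to the monotone Karchmer--Wigderson game \cite{KW90}. This is an operator-norm relative of Razborov's rank method \cite{Raz90}. The use of damping at high orders recalls the pattern matrix method \cite{She11}, and the pair $(K,R)$ resembles the hard inputs for matching in \cite{RW92}.

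\medskip\noindent{\bf Second ingredient: hiding the instance.}
An isolated vertex and an isolated edge each contribute exactly $1$ to $\Phi$. So $\Phi$ is about $k+m$ on $K$ and about $k$ on $R$, even though $R$ is the larger set. We add $K$ or $R$ to a background drawn from $\mu_p$, with $k=\Theta(\sqrt n)$. At this scale the difference $m$ is a constant fraction of the standard deviation of $\Phi$, so by a central limit theorem it changes the value of $f$ with constant probability. At the same scale, the two planted distributions have densities with bounded second moment with respect to $\mu_p$. Any good approximator for $f$ must therefore also prefer $K$ to $R$. Planting in a random background is also the starting point of \cite{Ros15}. Here the \emph{rejected} sample is planted too, and it comes in adjacent pairs, which is what lets a low-degree polynomial tell the two apart.

\medskip\noindent{\bf Organization.}
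Section~\ref{sec:prelim} fixes the models and collects background. Section~\ref{sec:core} constructs the operator and proves the lower bound for vertices against edges. Section~\ref{sec:plant} proves Theorem~\ref{thm:biased}, and Section~\ref{sec:uniform} deduces Theorem~\ref{thm:main}. Section~\ref{sec:limits} shows that the parameters are close to optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and background results}

We identify a string in $\{0,1\}^V$ with a subset of $V$. We write $\partial_v\Phi(x)=\Phi(x\cup\{v\})-\Phi(x\setminus\{v\})$, and $\log$ is to base $2$. Norms and inner products of functions are taken in $L^2$ of the relevant probability measure, and the norm of an operator is its operator norm.

We will use the following three results.

\begin{theorem}[\cite{Per04}]\label{thm:peres}
There is an absolute constant $C_0$ such that every linear threshold function has noise sensitivity at most $C_0\sqrt\delta$ at every rate $\delta\in[0,1/2]$.
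\end{theorem}

\begin{theorem}[\cite{BR89}]\label{thm:clt}
Let $Y_1,\dots,Y_n$ be random variables with $|Y_i|\le B$ that have a dependency graph of maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose that $Y=\sum_iY_i$ has variance $\sigma^2>0$. Then the Kolmogorov distance between $(Y-\E Y)/\sigma$ and $N(0,1)$ is $O\big((n\Delta^2B^3/\sigma^3)^{1/2}\big)$.
\end{theorem}

\begin{theorem}[\cite{Har60}]\label{thm:harris}
Under a product distribution on the cube, a nondecreasing function and a nonincreasing function have nonpositive covariance.
\end{theorem}

\subsection{The model}\label{sec:model}

A \emph{monotone formula} is a binary tree of AND and OR gates whose leaves are variables or constants. Its size is its number of leaves. A \emph{monotone threshold circuit} has gates $\one[\sum_jw_jz_j\ge\theta]$ with all $w_j\ge0$. A \emph{monotone real circuit} \cite{Pud97} has variables and real constants as inputs, and each of its gates is an arbitrary function $\R^2\to\R$ that is nondecreasing in both arguments.

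A nonnegative linear combination of at most $M+N$ values can be computed by a balanced binary tree of real gates. One more gate applies the threshold, or any other nondecreasing activation. Hence a monotone threshold circuit on $N$ variables with $M$ gates and depth $D$ can be simulated by a monotone real circuit of depth at most $3D\log(M+N)$. The following class thus contains both models in Theorem~\ref{thm:main}.

\begin{definition}
$\cC(s,D)$ is the class of Boolean functions computed by monotone formulas of size at most $s$ whose leaves are Boolean functions computed by monotone real circuits of depth at most $D$.
\end{definition}

The class $\cC(s,D)$ contains the constants, and it is closed under replacing variables by constants or by other variables. The majority of $q$ of its members lies in $\cC(q2^qs,D)$.

\subsection{The graph}\label{sec:graph}

Fix $d\ge3$, $\lambda\in[0,1)$ and an explicit infinite family of simple $d$-regular graphs $H=(V,E)$ with two properties. The second largest eigenvalue of the normalized adjacency matrix $A$ is at most $\lambda$, and consecutive graphs have sizes within a constant factor of each other. The graphs of \cite{LPS88} will do. Put $n=|V|$ and $\rho=(1+\lambda)/2<1$.

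Since $(1+\eta)^2\eta^{-\eta}\to1$ as $\eta\to0$, we can fix $\eta\in(0,1)$ with $(1+\eta)^2\eta^{-\eta}\le\rho^{-1/2}$. For $m\le\eta k$ the binomial theorem gives $\binom{k+m}{m}\le(1+\eta)^{k+m}\eta^{-m}\le\rho^{-k/2}$. That is,
\begin{equation}\label{eq:eta}
\binom{k+m}{m}\rho^k\le\rho^{k/2}\qquad\text{whenever }m\le\eta k .
\end{equation}

Give $V$ and $E$ their uniform measures. Define $T:L^2(E)\to L^2(V)$ by letting $(T\phi)(v)$ be the average of $\phi$ over the $d$ edges at $v$.

\begin{fact}\label{fact:T}
We have $T1=1$ and $\E[T\phi]=\E[\phi]$. If $\E[\phi]=0$, then $\|T\phi\|^2\le\rho\|\phi\|^2$.
\end{fact}
\begin{proof}
The first two statements follow from regularity. The adjoint is $(T^*\psi)(uv)=(\psi(u)+\psi(v))/2$, so $TT^*=(I+A)/2$. On mean-zero functions this operator has norm at most $\rho$.
\end{proof}

\subsection{The Hoeffding decomposition}

Let $\Omega$ be a finite probability space. A \emph{kernel of order $j$} is a symmetric function on $\Omega^j$ that has mean zero in each variable separately. A kernel of order $0$ is a constant. Every symmetric function $u$ on $\Omega^r$ has a unique expansion
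\[
u(\omega_1,\dots,\omega_r)=\sum_{S\subseteq[r]}u_{|S|}(\omega_S),
\]
where $u_j$ is a kernel of order $j$ and $\omega_S=(\omega_i)_{i\in S}$ \cite{Hoe48}. The terms are pairwise orthogonal, so $u_0=\E[u]$ and
\begin{equation}\label{eq:parseval}
\|u\|^2=\sum_{j=0}^r\binom rj\|u_j\|^2 .
\end{equation}

\section{Random vertices against random edges}\label{sec:core}

Fix integers $k,m$ with $1\le m\le\eta k$ and $k\le n$. Let $v_1,\dots,v_{k+m}$ be independent uniform vertices and let $e_1,\dots,e_k$ be independent uniform edges. Put
\[
K=\{v_1,\dots,v_{k+m}\},\qquad R=e_1\cup\dots\cup e_k .
\]
Both are subsets of $V$, and hence inputs to functions on $\{0,1\}^V$. This section proves the following bound.

\begin{theorem}\label{thm:core}
Every $g\in\cC(s,D)$ on $\{0,1\}^V$ satisfies
\[
\Pr[g(K)=1]-\Pr[g(R)=1]\le\sqrt s\,(3n^2)^D\rho^{k/4}.
\]
\end{theorem}

\noindent{\bf Discussion.}
The dependence on $s$ and $D$ is necessary. When $k$ is much smaller than $n$, a threshold of the monotone function $\Phi$ accepts $K$ and rejects $R$ with high probability. Expansion is also necessary. If $H$ is a union of components of constant size, then $\Phi$ is a sum of monotone functions of constantly many variables, and its thresholds have small monotone formulas.

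\medskip
Section~\ref{sec:op} builds the operator, Section~\ref{sec:gates} follows it through the gates, and Section~\ref{sec:coreproof} completes the proof.

\subsection{The operator}\label{sec:op}

Let $\cS_V$ and $\cS_E$ be the spaces of symmetric real functions on $V^{k+m}$ and on $E^k$. Given $u\in\cS_E$ with kernels $u_0,\dots,u_k$, put $h_j=T^{\otimes j}u_j$. By Fact~\ref{fact:T}, $h_j$ is a kernel of order $j$ over $V$, and
\begin{equation}\label{eq:damp}
\|h_j\|^2\le\rho^j\|u_j\|^2 .
\end{equation}
Define the linear map $W:\cS_E\to\cS_V$ by
\begin{equation}\label{eq:W}
(Wu)(v_1,\dots,v_{k+m})=\sum_{S\subseteq[k+m],\ |S|\le k}h_{|S|}(v_S).
\end{equation}
With $m=0$, this formula would give $T^{\otimes k}u$, the conditional expectation of $u$ under the coupling in which $v_j$ is a random endpoint of $e_j$. So $W$ keeps the kernels of that coupling and sums them over more variables.

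\begin{lemma}\label{lem:W}
The operator $W$ has the following properties.
\begin{enumerate}
\item $W1=1$, and $\E[Wu]=\E[u]$ for all $u\in\cS_E$.
\item $\|W\|\le1$.
\item Let $i\in V$, and suppose that $u\in\cS_E$ vanishes whenever $i\in R$. Then
\[
\E\big[\one[i\in K]\,(Wu)^2\big]\le\rho^{k/2}\|u\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:W}. For part (2), equations \eqref{eq:parseval} and \eqref{eq:damp} give
\[
\|Wu\|^2=\sum_{j=0}^k\binom{k+m}{j}\|h_j\|^2\le\Big(\max_{0\le j\le k}r_j\Big)\|u\|^2,
\qquad\text{where } r_j=\rho^j\binom{k+m}{j}\Big/\binom kj .
\]
The ratio $r_{j+1}/r_j=\rho(k+m-j)/(k-j)$ increases with $j$, so the maximum is attained at $j=0$ or $j=k$. We have $r_0=1$, and $r_k\le1$ by \eqref{eq:eta}.

Part (3) rests on a cancellation between consecutive kernels.

\begin{claim}\label{claim:cancel}
For $0\le j\le k-1$ we have $h_j(\cdot)+h_{j+1}(i,\cdot)=0$.
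\end{claim}
\begin{proof}
Let $h=T^{\otimes k}u$, a symmetric function on $V^k$. Since $T1=1$, its kernels are $h_0,\dots,h_k$. The value $h(i,v_2,\dots,v_k)$ is an average of values $u(e_1,\dots,e_k)$ with $i\in e_1$, so it is zero. We group the terms of its expansion according to whether they involve the first variable:
\[
0=h(i,v_2,\dots,v_k)=\sum_{S\subseteq\{2,\dots,k\}}\Big(h_{|S|}(v_S)+h_{|S|+1}(i,v_S)\Big).
\]
Each function $h_j(\cdot)+h_{j+1}(i,\cdot)$ is a kernel of order $j$. The claim follows from uniqueness of the Hoeffding decomposition on $V^{k-1}$.
\end{proof}

Now put $v_1=i$ in \eqref{eq:W} and group the terms in the same way. By Claim~\ref{claim:cancel}, everything cancels except the terms of order $k$ that omit the first variable:
\[
(Wu)(i,v_2,\dots,v_{k+m})=\sum_{S\subseteq\{2,\dots,k+m\},\ |S|=k}h_k(v_S).
\]
These terms are orthogonal. So the second moment of the right side is $\binom{k+m-1}{k}\|h_k\|^2\le\binom{k+m-1}{k}\rho^k\|u\|^2$. Since $\one[i\in K]\le\sum_j\one[v_j=i]$ and $Wu$ is symmetric,
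\[
\E\big[\one[i\in K](Wu)^2\big]\le\frac{k+m}{n}\binom{k+m-1}{k}\rho^k\|u\|^2=\frac mn\binom{k+m}{m}\rho^k\|u\|^2 .
\]
Part (3) now follows from $m\le n$ and \eqref{eq:eta}.
\end{proof}

\subsection{From variables to circuits}\label{sec:gates}

The normalized indicators of the orbits of the symmetric group form orthonormal bases of $\cS_V$ and $\cS_E$. In these bases an operator $B:\cS_E\to\cS_V$ is a matrix. Each row determines a set $K$ and each column determines a set $R$.

\begin{definition}
For $\psi:\{0,1\}^V\to\R$, let $\Delta_\psi B$ be the matrix obtained from $B$ by keeping the entries with $\psi(K)>\psi(R)$ and setting all others to zero. Put $\viol(\psi)=\|\Delta_\psi W\|$.
\end{definition}

For a Boolean function $g$ we have $\Delta_gW=P_gWQ_g$, where $P_g$ is multiplication by $g(K)$ and $Q_g$ is multiplication by $1-g(R)$. A constant has $\viol=0$. Part (3) of Lemma~\ref{lem:W} says that
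\begin{equation}\label{eq:leaf}
\viol(x_i)\le\rho^{k/4}\qquad\text{for every }i\in V.
\end{equation}

The next lemma is the usual inductive step for spectral formula bounds \cite{LLS06,HLS07}.

\begin{lemma}\label{lem:andor}
If $g_1,g_2$ are Boolean and $g$ is $g_1\vee g_2$ or $g_1\wedge g_2$, then $\viol(g)^2\le\viol(g_1)^2+\viol(g_2)^2$.
\end{lemma}
\begin{proof}
Let $g=g_1\vee g_2$. Then $g\le g_1+g_2$ pointwise, and $Q_g=Q_{g_j}Q_g$ for $j=1,2$. So for every $u\in\cS_E$,
\[
\|P_gWQ_gu\|^2\le\sum_{j=1}^2\|P_{g_j}WQ_{g_j}Q_gu\|^2\le\big(\viol(g_1)^2+\viol(g_2)^2\big)\|u\|^2 .
\]
For $g=g_1\wedge g_2$, apply the same argument to the adjoint $Q_gW^*P_g$, using $1-g\le(1-g_1)+(1-g_2)$ and $P_g=P_{g_j}P_g$.
\end{proof}

For real gates we use the standard logarithmic bound on triangular truncation \cite{KP70}, whose short proof we include.

\begin{lemma}\label{lem:real}
Let $\psi=G(\psi_1,\psi_2)$, where $G:\R^2\to\R$ is nondecreasing in both arguments. Then $\viol(\psi)\le3n^2\max\{\viol(\psi_1),\viol(\psi_2)\}$.
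\end{lemma}
\begin{proof}
We first show that $\|\Delta_\chi B\|\le n\|B\|$ for every function $\chi$ and every matrix $B$. The function $\chi$ takes at most $2^n$ values, so we may label them in increasing order by $n$-bit integers. We have $\chi(K)>\chi(R)$ exactly when, for some $j\in[n]$, the two labels share their first $j-1$ bits and have $j$-th bits $1$ and $0$ respectively. This $j$ is unique. For fixed $j$, the entries in question form submatrices of $B$ indexed by the common prefix, and these use disjoint sets of rows and disjoint sets of columns. Together they have norm at most $\|B\|$. Summing over $j$ proves the bound.

If $\psi(K)>\psi(R)$, then $\psi_1(K)>\psi_1(R)$ or $\psi_2(K)>\psi_2(R)$. Comparing entries, we get
\[
\Delta_\psi W=\Delta_\psi\big(\Delta_{\psi_1}W+\Delta_{\psi_2}W-\Delta_{\psi_1}\Delta_{\psi_2}W\big).
\]
Hence $\viol(\psi)\le n\big(\viol(\psi_1)+(1+n)\viol(\psi_2)\big)$, and $n(n+2)\le3n^2$.
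\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}\label{sec:coreproof}

Start from \eqref{eq:leaf}. Induction on depth with Lemma~\ref{lem:real}, followed by induction on the formula with Lemma~\ref{lem:andor}, gives
\begin{equation}\label{eq:upper}
\viol(g)\le\sqrt s\,(3n^2)^D\rho^{k/4}\qquad\text{for all }g\in\cC(s,D).
\end{equation}
It remains to bound the advantage of $g$ by $\viol(g)$. Let $y=g(K)\in\cS_V$ and $u=1-g(R)\in\cS_E$, and let $a$ and $b$ be their respective means. The advantage is $a+b-1$, and we may assume that it is positive. Since $P_gy=y$ and $Q_gu=u$,
\[
\langle y,Wu\rangle=\langle y,P_gWQ_gu\rangle\le\viol(g)\sqrt{ab}.
\]
On the other hand, parts (1) and (2) of Lemma~\ref{lem:W} give
\[
\langle y,Wu\rangle=ab+\langle y-a,W(u-b)\rangle\ge ab-\sqrt{a(1-a)\,b(1-b)} .
\]
Therefore
\[
\viol(g)\ge\sqrt{ab}-\sqrt{(1-a)(1-b)}=\frac{a+b-1}{\sqrt{ab}+\sqrt{(1-a)(1-b)}}\ge a+b-1,
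\]
because the denominator is at most $1$ by Cauchy--Schwarz. Together with \eqref{eq:upper}, this proves the theorem. \qed

\section{Proof of Theorem \ref{thm:biased}: hiding the instance in a product distribution}\label{sec:plant}

Throughout this section $p=2^{-t}\le1/(2d)$ is a constant, which we choose in Lemma~\ref{lem:respond}, and $n$ is large in terms of $p$. Let $U\sim\mu_p$, and set
\[
\theta=\E[\Phi(U)]=n\Big(p-\tfrac d2p^2+\tbinom d2p^3\Big),\qquad\sigma^2=\Var[\Phi(U)],\qquad f=\one[\Phi\ge\theta].
\]
We take $k=\lfloor\sqrt{pn}\rfloor$ and $m=\lfloor\eta k\rfloor$, and we draw $K$ and $R$ as in Section~\ref{sec:core}, independently of $U$. For large $n$ we have $k\ge\sqrt{pn}/2$, $m\ge\eta k/2$ and $2k/n\le p$. We call the $k+m$ vertices that make up $K$, and the $k$ edges that make up $R$, \emph{particles}.

\subsection{Properties of the polynomial}

\begin{lemma}\label{lem:Phi}
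The polynomial $\Phi$ has the following properties.
\begin{enumerate}
\item $0\le\partial_v\Phi(x)\le2d^2$ for all $v$ and $x$. In particular, $f$ is monotone.
\item Let $Z$ be a vertex or an edge, and suppose that $x$ contains no vertex within distance $1$ of $Z$. Then $\Phi(x\cup Z)=\Phi(x)+1$.
\item $pn/8\le\sigma^2\le4d^4pn$.
\item As $n\to\infty$, $(\Phi(U)-\theta)/\sigma$ converges to $N(0,1)$ in Kolmogorov distance. In particular, $\Pr[f(U)=1]\to1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_v=|x\cap\Gamma(v)|$. From \eqref{eq:Phi},
\begin{equation}\label{eq:deriv}
\partial_v\Phi(x)=1-d_v+\binom{d_v}{2}+\sum_{u\in\Gamma(v)}x_u\sum_{w\in\Gamma(u)\setminus\{v\}}x_w .
\end{equation}
The first three terms sum to $(d_v-1)(d_v-2)/2$, which lies in $[0,d^2]$ for every integer $0\le d_v\le d$. The last term lies in $[0,d^2]$ as well. This gives (1).

By \eqref{eq:deriv}, $\partial_v\Phi(x)=1$ when $d_v=0$, which gives (2) for a vertex. For an edge $uv$, adding $u$ gains $1$. After that $d_v=1$ and no neighbor of $u$ is present, so adding $v$ gains $0$.

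For (3), the projection of $\Phi$ onto linear functions and the Efron--Stein inequality give
\[
p(1-p)\sum_v\big(\E[\partial_v\Phi(U)]\big)^2\le\sigma^2\le p(1-p)\sum_v\E\big[\partial_v\Phi(U)^2\big].
\]
The upper bound follows from (1). For the lower bound, $\partial_v\Phi$ is nonnegative and equals $1$ with probability at least $1-dp\ge1/2$.

For (4), write $\Phi=\sum_vY_v$ with $Y_v=x_v\big(1-d_v/2+\binom{d_v}{2}\big)$. Each $Y_v$ is bounded by $d^2$ in absolute value and depends only on the bits within distance $1$ of $v$. So these variables have a dependency graph of degree at most $d^2$. By (3) and Theorem~\ref{thm:clt}, the Kolmogorov distance is $O_{d,p}(n^{-1/4})$.
\end{proof}

\subsection{The threshold function prefers vertices}

\begin{lemma}\label{lem:respond}
There are constants $\alpha>0$ and $t$ such that, for all large $n$,
\[
\Pr[f(U\cup K)=1]-\Pr[f(U\cup R)=1]\ge2\alpha .
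\]
\end{lemma}

\begin{proof}
In each of the two experiments, add the particles to $U$ one at a time. Call a particle \emph{bad} if some vertex within distance $1$ of it is already present. There are at most $2d$ vertices within distance $1$ of a particle. Any fixed vertex lies in $U$ or in an earlier particle with probability at most $p+2k/n\le2p$. So each particle is bad with probability at most $4dp$, and the expected number of bad particles is at most $8dpk$. By Markov's inequality there are at most $m/(12d^2)$ bad particles, except with probability
\[
\frac{96d^3pk}{m}\le\frac{192d^3p}{\eta}=:\xi .
\]
By Lemma~\ref{lem:Phi}, a particle that is not bad increases $\Phi$ by exactly $1$, and a bad particle increases it by an amount in $[0,4d^2]$. Hence each of the inequalities
\[
\Phi(U\cup K)\ge\Phi(U)+k+2m/3,\qquad\Phi(U\cup R)\le\Phi(U)+k+m/3
\]
holds with probability at least $1-\xi$. It follows that
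\begin{equation}\label{eq:window}
\Pr[f(U\cup K)=1]-\Pr[f(U\cup R)=1]\ge\Pr\big[-k-2m/3\le\Phi(U)-\theta<-k-m/3\big]-2\xi .
\end{equation}

Part (3) of Lemma~\ref{lem:Phi} gives $1/(4d^2)\le k/\sigma\le3$. After division by $\sigma$, the interval in \eqref{eq:window} therefore lies inside $[-6,0]$ and has length $m/(3\sigma)\ge\eta/(24d^2)$. Its standard Gaussian measure is at least
\[
4\alpha:=\frac{e^{-18}}{\sqrt{2\pi}}\cdot\frac{\eta}{24d^2}.
\]
The constant $\alpha$ does not depend on $p$. So we can now fix $t$ large enough that $p\le1/(2d)$ and $2\xi\le\alpha$. For large $n$, part (4) of Lemma~\ref{lem:Phi} shows that the probability on the right of \eqref{eq:window} is at least $3\alpha$.
\end{proof}

\subsection{The planted inputs are typical}

\begin{lemma}\label{lem:typical}
Let $Z$ be $K$ or $R$. Every set $\mathcal B\subseteq\{0,1\}^V$ satisfies $\Pr[U\cup Z\in\mathcal B]\le e^{4/p}\sqrt{\mu_p(\mathcal B)}$.
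\end{lemma}

\begin{proof}
For a fixed set $Z$, the law of $U\cup Z$ is $\mu_p$ conditioned on $Z\subseteq x$. So the law of $U\cup Z$ has density $\nu(x)=\E_Z\big[p^{-|Z|}\one[Z\subseteq x]\big]$ with respect to $\mu_p$. If $Z'$ is an independent copy of $Z$, then
\[
\E_{\mu_p}[\nu^2]=\E\big[p^{-|Z|-|Z'|+|Z\cup Z'|}\big]=\E\big[p^{-|Z\cap Z'|}\big].
\]
Fix $Z'$, which has at most $2k$ vertices. The set $Z$ consists of at most $2k$ independent particles. Each meets $Z'$ with probability at most $4k/n$, and then contributes at most $2$ to $|Z\cap Z'|$. Hence
\[
\E_{\mu_p}[\nu^2]\le\Big(1+\frac{4k}{np^2}\Big)^{2k}\le\exp\Big(\frac{8k^2}{np^2}\Big)\le e^{8/p}.
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Completing the proof}

Put $\eps_0=\alpha^2e^{-8/p}/4$, and suppose that $g\in\cC(s,D)$ has $\Pr_{\mu_p}[g\ne f]\le\eps_0$. By Lemma~\ref{lem:typical}, $g$ and $f$ differ with probability at most $\alpha/2$ on each of $U\cup K$ and $U\cup R$. So Lemma~\ref{lem:respond} gives
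\[
\Pr[g(U\cup K)=1]-\Pr[g(U\cup R)=1]\ge\alpha .
\]
For each fixed $U$, the function $x\mapsto g(U\cup x)$ lies in $\cC(s,D)$. Applying Theorem~\ref{thm:core} and averaging over $U$, we obtain
\[
\alpha\le\sqrt s\,(3n^2)^D\rho^{\sqrt{pn}/8}.
\]
If $s\le2^{c_0\sqrt n}$ and $D\le c_0\sqrt n/\log n$, then the right side is at most $2^{4c_0\sqrt n}\rho^{\sqrt{pn}/8}$. For a small enough constant $c_0>0$ this tends to $0$, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}: from biased to uniform inputs}\label{sec:uniform}

\subsection{Simulating the biased bits}

Give each vertex $v$ a block of $t$ bits $z_{v,1},\dots,z_{v,t}$. Let $\phi(z)$ be the value of $f$ at the point $x$ with $x_v=z_{v,1}\wedge\dots\wedge z_{v,t}$. The function $\phi$ is monotone. If $z$ is uniform then $x\sim\mu_p$, so $\Pr[\phi=1]\to1/2$.

\begin{lemma}\label{lem:phi}
For large $n$, the function $\phi$ has the following properties.
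\begin{enumerate}
\item $\NS_\delta(\phi)\le t(d^2+1)C_0\sqrt\delta$ for all $\delta\in[0,1/2]$.
\item Every $g\in\cC(2^{c_0\sqrt n},c_0\sqrt n/\log n)$ differs from $\phi$ on more than an $\eps_0$ fraction of inputs.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi$ is the threshold of the multilinear polynomial obtained by substituting $x_v=\prod_jz_{v,j}$ in $\Phi$. Two variables share a monomial only if their vertices are within distance $2$. So we can greedily color the variables with $t(d^2+1)$ colors such that no monomial contains two variables of the same color. Apply the noise to one color class at a time. Each intermediate string is uniform. At each step, once the other classes are fixed, $\phi$ is a linear threshold function of the current class. Theorem~\ref{thm:peres} and a union bound give (1).

For (2), draw $x\sim\mu_p$ and, independently for each $v$, a uniform string $y_v\in\{0,1\}^t\setminus\{1^t\}$. Set $z_{v,j}=y_{v,j}\vee x_v$. Then $z$ is uniform and $\phi(z)=f(x)$. If $g$ had error at most $\eps_0$, then some fixed choice of $y$ would give a function of $x$ in the same class with error at most $\eps_0$ for $f$. This contradicts Theorem~\ref{thm:biased}.
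\end{proof}

Lemma~\ref{lem:phi} already shows that small shallow monotone circuits do not approximate stable monotone functions arbitrarily well. It remains to raise the error from $\eps_0$ to $1/2-\gamma$.

\subsection{Amplifying the error}

We use O'Donnell's hardness amplification \cite{OD04}, together with Nisan's minimax proof of Impagliazzo's hard-core lemma \cite{Imp95}. Rossman \cite{Ros15} used this method for monotone circuits. We give a full proof because our class is not closed under negation. In this subsection Boolean functions take the values $\pm1$, with $+1$ meaning true.

\begin{lemma}\label{lem:amp}
For all $\eps_0,\gamma\in(0,1)$ there are integers $r,q$, a number $\tau>0$ and a monotone function $h:\{\pm1\}^r\to\{\pm1\}$ with the following property. Suppose that $|\E[\phi]|\le\tau$, and that $\phi$ differs from every member of $\cC(q2^qs,D)$ on more than an $\eps_0$ fraction of inputs. Then the function $F(z^1,\dots,z^r)=h(\phi(z^1),\dots,\phi(z^r))$ satisfies $\E[Fg]\le2\gamma$ for every $g\in\cC(s,D)$.
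\end{lemma}

\begin{proof}
Let $\beta=\eps_0/4$, and write $\Stab_\varrho(h)=\sum_S\varrho^{|S|}\widehat h(S)^2$. For the recursive majority of three, $\Stab_\varrho$ is obtained by iterating the map $\varrho\mapsto(3\varrho+\varrho^3)/4$ once per level. So for $\varrho<1$ it tends to $0$ as the depth grows. Let $h$ be a recursive majority with $\Stab_{1-\beta}(h)\le\gamma^2/4$, and let $r$ be its number of inputs. Put $\tau=\gamma/(2r)$, and take $q$ odd with $e^{-q\tau^2/2}\le\eps_0/2$.

\begin{claim}\label{claim:hardcore}
The uniform distribution can be written as $\frac\beta2\nu_++\frac\beta2\nu_-+(1-\beta)\nu_*$, where $\nu_+,\nu_-,\nu_*$ are distributions, $\phi=\pm1$ on the support of $\nu_\pm$, and
\[
\E_{\nu_+}[g]-\E_{\nu_-}[g]\le4\tau\qquad\text{for all }g\in\cC(s,D).
\]
\end{claim}

\begin{proof}
Consider weight functions $w$ on the cube with values in $[0,1]$ and mean $2\beta$. We first show that some $w$ satisfies $\E[w\phi g]\le2\beta\tau$ for all $g\in\cC(s,D)$. If not, the minimax theorem gives a convex combination $\bar g$ of members of $\cC(s,D)$ with $\E[w\phi\bar g]>2\beta\tau$ for every $w$. The set $\{\phi\bar g\le\tau\}$ then has measure less than $2\beta=\eps_0/2$, since otherwise a multiple of its indicator would violate this. At every other point, the majority of $q$ independent samples from the combination is wrong with probability at most $e^{-q\tau^2/2}\le\eps_0/2$. So some member of $\cC(q2^qs,D)$ has error at most $\eps_0$, a contradiction.

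Fix such a $w$. Let $w_\pm=\E\big[w\one[\phi=\pm1]\big]$, and let $\nu_\pm$ have density $w\one[\phi=\pm1]/w_\pm$. Taking $g$ to be constant shows that $|w_\pm-\beta|\le\beta\tau$. Hence
\[
\beta\big(\E_{\nu_+}[g]-\E_{\nu_-}[g]\big)\le\E[w\phi g]+2\beta\tau\le4\beta\tau .
\]
Also $w_\pm\ge\beta/2$, so $\frac\beta2(\nu_++\nu_-)$ has density at most $1$. What remains of the uniform distribution defines $\nu_*$.
\end{proof}

We can now generate uniform $z^1,\dots,z^r$ as follows. Put each index $j$ into a set $J$ independently with probability $\beta$. For $j\notin J$, draw $z^j\sim\nu_*$. For $j\in J$, draw a uniform sign $b_j$ and then $z^j\sim\nu_{b_j}$.

Let $g\in\cC(s,D)$, and condition on $J$ and on the blocks outside $J$. Then $F=h'(b)$ for a restriction $h'$ of $h$, and $h'$ is monotone. Let $G(b)$ be the conditional expectation of $g$ given $b$. By Claim~\ref{claim:hardcore}, applied with all other blocks fixed, changing one $b_j$ from $-1$ to $+1$ increases $G$ by at most $4\tau$. So $G(b)-2\tau\sum_{j\in J}b_j$ is nonincreasing, and Theorem~\ref{thm:harris} gives
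\[
\E_b[Gh']\le\E_b[G]\,\E_b[h']+2\tau\sum_{j\in J}\E_b[b_jh']\le\big|\E_b[h']\big|+2\tau r .
\]
If the values $\phi(z^j)$ for $j\notin J$ were uniform signs, then the mean of $(\E_b[h'])^2$ would be $\Stab_{1-\beta}(h)$. These values are independent and have mean $\E[\phi]/(1-\beta)$, which is at most $2\tau$ in absolute value. So they are within total variation distance $r\tau$ of uniform. Removing the conditioning, we conclude that
\[
\E[Fg]\le\sqrt{\Stab_{1-\beta}(h)}+r\tau+2\tau r\le2\gamma .\qedhere
\]
\end{proof}

\subsection{Completing the proof}

We may assume that $\gamma<1$. Take $r,q,\tau,h$ from Lemma~\ref{lem:amp}. Given a large $N$, choose the largest graph in our family with $rtn\le N$, so that $n=\Omega_\gamma(N)$. Let $F_N=h(\phi(z^1),\dots,\phi(z^r))$, ignoring any unused variables. This function is monotone.

Part (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:phi}, because $\NS_\delta(F_N)\le r\,\NS_\delta(\phi)$.

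For part (2), choose $c>0$ so small that, for large $N$,
\[
q2^q2^{c\sqrt N}\le2^{c_0\sqrt n}\qquad\text{and}\qquad3c\sqrt N/\log N\le c_0\sqrt n/\log n .
\]
By Section~\ref{sec:model}, a function $g$ of type (a) or (b) lies in $\cC(2^{c\sqrt N},3c\sqrt N/\log N)$. Fix its unused variables so as to maximize its agreement with $F_N$. For large $n$ the $\pm1$-valued version of $\phi$ has mean at most $\tau$ in absolute value. So Lemmas~\ref{lem:phi} and~\ref{lem:amp} apply, and the agreement is at most $1/2+\gamma$.

For part (3), the polynomial $\Phi$ is a signed sum of $O(n)$ monomials. Hence $\phi$ is a threshold, with weights $\pm1$, of $O(n)$ AND gates of fan-in at most $3t$. The function $h$ adds a constant number of majority gates. \qed

\section{Limits on improving Theorem \ref{thm:main}}\label{sec:limits}

The advantage $\gamma$ cannot tend to $0$ along a uniformly stable monotone family. Such a family would be asymptotically balanced, by comparison with the constant functions, and so it would not be noise sensitive. By \cite[Theorem 1.7]{BKS99}, infinitely many of its members would then have constant correlation with a single monotone threshold gate.

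The size bound is also nearly tight. The following observation is a version for depth of the classical simulation of negations on slices \cite{Ber82}. Karde\c{s} \cite[Lemma 5.1]{Kar26} gives the corresponding statement for circuit size.

\begin{proposition}\label{prop:upper}
Let $F:\{0,1\}^N\to\{0,1\}$ be monotone, and suppose that it has a formula of depth $D_0\ge1$ in which negations are allowed. For every $\eps\in(0,1/2]$, some monotone formula of depth $O(D_0\sqrt{N\log(1/\eps)}+\log^2N)$ agrees with $F$ on all but an $\eps$ fraction of inputs.
\end{proposition}

\begin{proof}
Choose $w=O(\sqrt{N\log(1/\eps)})$ so that all but an $\eps$ fraction of inputs lie in the band $\big||x|-N/2\big|\le w$. Let $g$ equal $F$ in the band, $1$ above it and $0$ below it. Then $g$ is monotone. By \cite{KW90}, it suffices to give a protocol of the stated cost in which Alice holds $x$ with $g(x)=1$, Bob holds $y$ with $g(y)=0$, and they find an index $i$ with $x_i>y_i$.

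The players first exchange $|x|$ and $|y|$. As long as $|x|\le|y|$, both inputs lie in the band, so $F(x)=1$ and $F(y)=0$. The formula for $F$ lets them find an index $i$ with $x_i\ne y_i$ using $O(D_0)$ bits. If $x_i=1$, they output $i$. Otherwise Alice changes $x_i$ to $1$, which preserves $g(x)=1$, and they repeat. After at most $2w+1$ rounds they have finished or $|x|>|y|$. In the latter case, binary search on weights finds an index with $x_i>y_i$ using $O(\log^2N)$ bits. The output has $y_i=0$, so it is not one of the coordinates that Alice changed.
\end{proof}

By part (3) of Theorem~\ref{thm:main}, $F_N$ has formulas of depth $O(\log N)$. So for every fixed $\eps\in(0,1/2-\gamma)$, the smallest monotone formula that approximates $F_N$ with error $\eps$ has size between $2^{\Omega(\sqrt N)}$ and $2^{O(\sqrt N\log N)}$. Whether $F_N$ can be approximated by polynomial-size monotone circuits of unrestricted depth remains open.

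\end{document}
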